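\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{coro}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{propos}[subsection]{Proposition}
\newtheorem{defn}[subsection]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\bG}{\mathbf G}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\newcommand{\bv}{\mathbf v}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\sB}{\mathsf B}
\newcommand{\cf}{\mathsf c}
\newcommand{\Bad}{\mathsf{Bad}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
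\newcommand{\fs}{\mathfrak s}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\vare}{\varepsilon}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{d}
\DeclareMathOperator{\Exc}{Exc}

\begin{document}

\title[Effective avoidance from non-divergence]{The effective avoidance principle as a consequence of quantitative non-divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the effective avoidance principle of Lindenstrauss, Margulis, Mohammadi, and Shah, for unipotent groups of any dimension acting on $\Sigma$-arithmetic quotients. After a linear change of norm, a point near a homogeneous subvariety becomes a lattice with a short vector, so the standard non-divergence estimate treats all subvarieties at once. The rest is linear algebra. No induction on subgroups, effective Nullstellensatz, or \L ojasiewicz inequality is needed.
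\end{abstract}
\maketitle

\section{Introduction}

The linearization method of Dani and Margulis~\cite{DM}, see also Shah~\cite{Shah}, bounds the time that a unipotent orbit can spend near the singular set of a homogeneous space. Lindenstrauss, Margulis, Mohammadi, and Shah~\cite{LMMS} proved a form of this bound for arithmetic quotients which is polynomially effective and uniform in the base point. Their theorem is an input to the effective closing lemma of~\cite{LMMSW} and to Wieser's equidistribution theorem~\cite{W}. In this paper we give a simpler proof of it.

We begin with the case of a one parameter real group; the general statement is in~\S\ref{sec:statement}. Let $\bG\subset\SL_N$ be a connected $\Q$-group whose radical is unipotent, and let $\fg$ be its Lie algebra. Put $G=\bG(\R)$ and $X=G/\Gamma$, where $\Gamma\subset G\cap\SL_N(\Z)$ is a lattice. Let $u(\xi)=\exp(\xi z)$ for a nilpotent unit vector $z\in\fg(\R)$.

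Denote by $\cH$ the family of connected $\Q$-subgroups of $\bG$ whose radical is unipotent. For $\bH\in\cH$, let $\bv_H\in\wedge^{\dim\bH}\fsl_N(\Z)$ be a primitive vector representing $\Lie(\bH)$, and put $\height(\bH)=\|\bv_H\|$ and $\eta_H(g)=g\bv_H$. Here $\|\;\|$ is the max norm and $G$ acts by exterior powers of the adjoint representation. Let $|g|=\max\{\|g\|,\|g^{-1}\|\}$, and let $X_\eta$ be the set of $g\Gamma$ such that $\|gx\|\geq\eta$ for all nonzero $x\in\fg\cap\fsl_N(\Z)$.

Given a decreasing function $\vare:\R^+\to(0,1)$ and $t>0$, one calls $g\Gamma$ \emph{$(\vare,t)$-Diophantine} if
\[
\|z\wedge\eta_H(g)\|\geq\vare(\|\eta_H(g)\|)
\]
for every nontrivial proper $\bH\in\cH$ with $\|\eta_H(g)\|<e^t$.

\begin{thm}[{\cite[Thm.~1.4]{LMMS}}]\label{thm:real}
There exist $A,D>1$ depending only on $N$, and $E_1>1$ depending on $N$ and polynomially on $\height(\bG)$, with the following property. Let $g\in G$, $t>0$, $k\geq1$, $0<\eta<1/2$, and suppose that $\vare(s)\leq\eta^As^{-A}/E_1$ for all $s>0$. Then one of the following holds.
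\begin{enumerate}
\item For all $\xi\in[-1,1]$ outside a set of measure $<E_1\eta^{1/D}$, the point $u(e^k\xi)g\Gamma$ lies in $X_\eta$ and is $(\vare,t)$-Diophantine.
\item With $L=E_1(|g|^A+e^{At})\eta^{-A}$, some nontrivial proper $\bH\in\cH$ of height at most $L$ satisfies, for all $\xi\in[-1,1]$,
\[
\|\eta_H(u(e^k\xi)g)\|\leq L,\qquad\|z\wedge\eta_H(u(e^k\xi)g)\|\leq e^{-k/D}L.
\]
\item Some nontrivial proper normal subgroup $\bH\lhd\bG$ satisfies
\[
\height(\bH)\leq E_1(e^t/\eta)^A,\qquad\|z\wedge\bv_H\|\leq\vare\bigl(\height(\bH)^{1/A}\eta/E_1\bigr)^{1/A}.
\]
\end{enumerate}
\end{thm}

\subsection{The idea of the proof}
We forget that $\bv_H$ comes from a subgroup, and remember only that it is an integral vector in $V=\wedge^r\fsl_N$. Choose a linear automorphism $a$ of $V(\R)$ with
\[
\|ay\|\asymp\max\{\|y\|,\ \delta^{-1}\|z\wedge y\|\}.
\]
Take $\delta=\vare(s)/s$. If the Diophantine condition fails at $h$ for a vector $\eta_H(h)$ of length about $s$, then the lattice $R^{-1}ahV(\Z)$ has a vector of length about $s/R$. Let $R$ be much larger than $s$. By quantitative non-divergence, such a vector exists only rarely along the orbit, unless some rational subspace $W\subset V$ has a Pl\"ucker vector $\bv_W$ with $\|ah\bv_W\|\leq R^{\dim W}$ along the whole piece of orbit.

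If $W$ is not $\bG$-invariant, its stabilizer is a proper subgroup, and this leads to~(2). If $W$ is invariant, then $a$ cannot expand $W$ much, so $z\wedge W$ is almost zero. The ideal $\{x\in\fg:x\wedge W=0\}$ then gives~(3). The cusp is the special case $a=1$, $R=1$.

\subsection{Relation to earlier work}
The proof in~\cite{LMMS} attaches a subgroup to each ball in a Vitali cover of the bad times. Where two subgroups compete, it passes to their intersection and argues by induction on dimension. This relies on the effective Nullstellensatz of Masser and W\"ustholz, on Brownawell's \L ojasiewicz inequality, and on an effective form of a theorem of Greenberg. The cusp is treated separately, by a refinement of non-divergence for flags. None of these steps occurs below. Apart from the Remez inequality and textbook Lie theory, we quote one result, which is also used in~\cite{LMMS}: the non-divergence theorem of Kleinbock and Margulis~\cite{KM}, in the form due to Kleinbock and Tomanov~\cite{KT}.

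We keep from~\cite[\S4.7, Prop.~5.8]{LMMS} the idea that a vector which stays bounded along the orbit yields~(2) through the largest subgroup of class $\cH$ in its stabilizer. Our proof of this step is different, and uses Cramer's rule and the trace form. Encoding a system of inequalities as a short vector in a rescaled lattice is standard in metric Diophantine approximation, see~\cite{KM,BKM}. A related use of non-divergence, for integral vectors near particular subspaces, appears in work of Kim and Oh~\cite[\S7]{KO} on quadratic forms of signature $(2,2)$. As far as we know, it has not been observed before that this device gives the whole avoidance principle.

\section{Notation}

\subsection{}
Let $\Sigma$ be a finite set of places of $\Q$ containing $\infty$, let $\Q_\Sigma=\prod_{v\in\Sigma}\Q_v$, and let $\Z_\Sigma$ be the ring of $\Sigma$-integers. We keep $\bG$, $\fg$, and $\cH$ from the introduction, but from now on $G=\bG(\Q_\Sigma)$, the lattice $\Gamma$ lies in $G\cap\SL_N(\Z_\Sigma)$, and $X=G/\Gamma$.

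Constants implicit in $\ll$ and $\asymp$ may depend on $N$ and $\#\Sigma$, and polynomially on $\height(\bG)$ and the primes in $\Sigma$. Each $\star$ stands for a positive constant depending only on $N$.

\subsection{}
Every representation $V$ below is built from the adjoint representation of $\SL_N$ by a bounded number of direct sums, tensor products, and exterior powers. We put $V_r=\wedge^r\fsl_N$. The action of the group is written $hy$, and that of the Lie algebra $x.y$. The standard basis of $\fsl_N(\Z)$ gives $V$ an integral structure and max norms $\|\;\|_v$. For $y\in V(\Q_\Sigma)$ and $h\in G$, put
\begin{gather*}
\|y\|=\max_v\|y\|_v,\qquad\cf(y)=\prod_v\|y\|_v,\\
|h|_v=\max\{\|h_v\|_{\rm op},\|h_v^{-1}\|_{\rm op}\},\qquad\cf(h)=\prod_v|h|_v,
\end{gather*}
where $v$ always ranges over $\Sigma$. Then $|h|_v\geq1$ and
\begin{equation}\label{eq:distortion}
|h|_v^{-\star}\|y\|_v\ll\|hy\|_v\ll|h|_v^\star\|y\|_v.
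\end{equation}
Let $X_\eta$ be the set of $h\Gamma$ such that $\cf(hx)\geq\eta$ for all nonzero $x\in\fg\cap\fsl_N(\Z_\Sigma)$.

\subsection{}
For a rational subspace $W\subset V$, let $\bv_W$ be a primitive integral vector spanning $\wedge^{\dim W}W$, with $\bv_W=1$ if $W=0$. Put $\height(W)=\|\bv_W\|_\infty=\cf(\bv_W)$. For $\bH\in\cH$, the symbols $\bv_H$, $\height(\bH)$, and $\eta_H(h)=h\bv_H$ refer to $W=\Lie(\bH)$. Since $\bG$ has no nontrivial characters, it fixes $\bv_W$ if and only if $W$ is $\bG$-invariant.

An alternating $j$-linear map $\phi$ on $V$, possibly vector valued, defines a contraction
\[
\iota_\phi(y_1\wedge\dots\wedge y_m)=\sum_{\#I=j}\pm\,\phi\bigl((y_i)_{i\in I}\bigr)\otimes\bigwedge_{i\notin I}y_i,
\]
with the usual shuffle signs. If $W\subset V(\Q_v)$ is a subspace and $w$ spans $\wedge^{\dim W}W$, then
\begin{equation}\label{eq:plucker}
\|y\wedge w\|_v\asymp\dist(y,W)\,\|w\|_v,\qquad\|\iota_\phi w\|_v\asymp\|\phi|_W\|_{\rm op}\,\|w\|_v.
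\end{equation}
To see this, express $w$ in an orthonormal basis of $W$. At a prime $p$ this means a $\Z_p$-basis of $W\cap V(\Z_p)$.

\subsection{}\label{sec:U}
Let $U=\prod_vU_v\subset G$ be a nontrivial unipotent group with Lie algebra $\fu=\bigoplus_v\fu_v$; some of the factors may be trivial. Let $\cB_v$ be an orthonormal basis of $\fu_v$, and put $\cB_U=\bigcup_v\cB_v$. We use only that $\|z\|\leq1$ for $z\in\cB_U$ and that $\|\sum r_zz\|\asymp\max|r_z|$. Balls in $\fu$ and the Haar measure $|\cdot|$ are defined by the coordinates $r_z$, and the measure is carried to $U$ by $\exp$. Let $\sB=\prod_v\sB_v$ be the closed unit ball, and put $\sB_U=\exp\sB$.

Following~\cite[\S2.9]{LMMS}, fix a $\Q_\Sigma$-diagonalizable expanding linear map $\la$ of $\fu$ and an integer $\kappa>0$ such that
\begin{equation}\label{eq:product}
\exp(\la^{k-\kappa}\sB)\exp(\la^{k-1}\sB)\subset\exp(\la^k\sB)\qquad\text{for all }k\geq1.
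\end{equation}
Write $\la_k(\exp x)=\exp(\la^kx)$. As in that paper, the parameters of $\la$ are absorbed in the constants. Explicitly, this means that
\begin{equation}\label{eq:lambda}
\|\la\|_{\rm op}\ll1,\qquad\|\la^\kappa\|_{\rm op}\ll1,\qquad\|\la^{-k}\|_{\rm op}\ll e^{-k/\star}.
\end{equation}
Every $\la$ as above satisfies~\eqref{eq:lambda} once the constants may depend on it.

\section{Statement of the main theorem: the $\Sigma$-arithmetic case}\label{sec:statement}

\begin{defn}\label{def:dioph}
Let $\vare:\R^+\to(0,1)$ be decreasing and let $t>0$. An element $h\in G$ is \textbf{$(\vare,t)$-Diophantine} if every nontrivial proper $\bH\in\cH$ with $\cf(\eta_H(h))<e^t$ satisfies
\begin{equation}\label{eq:dioph}
\max_{z\in\cB_U}\|z\wedge\eta_H(h)\|\geq\vare\bigl(\cf(\eta_H(h))\bigr).
\end{equation}
\end{defn}

If $\Sigma=\{\infty\}$, this is a property of the point $h\Gamma$, and we put $E_\bG=1$ below. In general, $\gamma\bv_H$ equals $\bv_{\gamma H\gamma^{-1}}$ only up to a unit of $\Z_\Sigma$ for $\gamma\in\Gamma$. Units do not change $\cf$, but they do change the left side of~\eqref{eq:dioph}, so representatives must be specified. We use those that appear in the proof of~\cite[Lemma~7.1]{LMMS}. Fix $E_\bG\geq1$ and $F=F(N)$, and call $x\in X_\eta$ \emph{$(\vare,t)$-Diophantine} if \emph{every} representative $h$ of $x$ with
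\begin{equation}\label{eq:reduced}
\max_v|h|_v\leq E_\bG\,\eta^{-F}
\end{equation}
is $(\vare,t)$-Diophantine. In~\cite{LMMS} the constants $E_\bG$ and $F$ are defined so that such representatives always exist. Our proof does not use this, and works for any choice of these constants.

\begin{thm}[{\cite[Thm.~3.2]{LMMS}}]\label{thm:main}
There exist $A$ and $D$ depending only on $N$, and constants $E\ll1$ and $E_1\ll E_\bG^\star$, with the following property. Let $g\in G$, $t>0$, $k\geq1$, $0<\eta<1/2$, and suppose that
\begin{equation}\label{eq:eps}
\vare(s)\leq\eta^As^{-A}/E_1\qquad\text{for all }s>0.
\end{equation}
Then one of the following holds.
\begin{enumerate}
\item The set $\Bad$ of those $u\in\sB_U$ for which $\la_k(u)g\Gamma$ is not an $(\vare,t)$-Diophantine point of $X_\eta$ has measure $<E_1\eta^{1/D}$.
\item With $L=(E\,\cf(g)^A+E_1e^{At})\eta^{-A}$, some nontrivial proper $\bH\in\cH$ of height at most $L$ satisfies, for all $u\in\sB_U$,
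\[
\cf(\eta_H(\la_k(u)g))\leq L,\qquad\max_{z\in\cB_U}\|z\wedge\eta_H(\la_k(u)g)\|\leq e^{-k/D}L.
\]
\item Some nontrivial proper normal subgroup $\bH\lhd\bG$ in $\cH$ satisfies $\height(\bH)\leq E_1(e^t/\eta)^A$ and
\[
\max_{z\in\cB_U}\|z\wedge\bv_H\|\leq\vare\bigl(\height(\bH)^{1/A}\eta/E_1\bigr)^{1/A}.
\]
\end{enumerate}
\end{thm}

Theorem~\ref{thm:real} is the case where $\Sigma=\{\infty\}$, $\dim U=1$, $\la$ is multiplication by $e$, and $\kappa=1$. In that case $\la^k$ makes sense for real $k$, and nothing below requires $k$ to be an integer.

\subsection*{Remark}
In~\cite{LMMS}, the bound $L$ is written with $|g|=\max_v|g|_v$ in place of $\cf(g)$. The two agree in the real case. In general $\cf(g)\leq|g|^{\#\Sigma}$, and our proof works for every sufficiently large $A$. So it also gives that version, with $A$ multiplied by $\#\Sigma$.

This dependence on $\#\Sigma$ is not recorded in~\cite{LMMS}, but it cannot be avoided if $|g|$ is used. Let $\bG=\SL_2$, let $U$ be the stabilizer of $e_1$ in $G$, and take a primitive $y\in\Z^2$ of norm about $T^{\#\Sigma-1}$. Choose $g$ so that, at each place, $|g|_v$ is about $T$ and $g_vy$ is a multiple of $e_1$ of norm about $1/T$. For fixed small $\eta$ and large $T$ the orbit $Ug\Gamma$ misses $X_\eta$, so (2) must hold for all $k$. Letting $k\to\infty$ forces $\bH$ to be the stabilizer of $y$, whose height is about $|g|^{2\#\Sigma-2}$.

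\section{The family $\cH$ and almost invariant subspaces}\label{sec:algebra}

In this section we attach a member of $\cH$ to a rational subspace $W\subset V_r$. Proposition~\ref{prop:invariant} treats invariant subspaces, and Proposition~\ref{prop:noninvariant} treats the others.

We start with polynomials. Let $f_v:\fu_v\to V(\Q_v)$ be a polynomial map of degree bounded in terms of $N$. The Remez inequality, see~\cite[Lemmas~3.1 and~3.4]{KT}, gives $\alpha=\alpha(N)>0$ such that for every ball $B_v\subset\fu_v$ and every $\beta>0$,
\begin{equation}\label{eq:remez}
\bigl|\{x\in B_v:\|f_v(x)\|_v<\beta\sup\nolimits_{B_v}\|f_v\|_v\}\bigr|\ll\beta^{2\alpha}|B_v|.
\end{equation}

\begin{lemma}\label{lem:poly}
Let $f_v$ and $f'_v$ be such maps for each $v$, and put $f=(f_v)$.
\begin{enumerate}
\item At some point of $\sB_v$, both $\|f_v\|_v$ and $\|f'_v\|_v$ are $\gg$ their suprema on $\sB_v$.
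\item The coefficients of $f_v$, and hence also $\sup_{\la\sB_v}\|f_v\|_v$, are $\ll\sup_{\sB_v}\|f_v\|_v$.
\item For every ball $B\subset\fu$ and every $\beta>0$,
\[
\bigl|\{x\in B:\cf(f(x))<\beta\sup\nolimits_B\cf(f)\}\bigr|\ll\beta^\alpha|B|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose $\beta\gg1$ so that the two exceptional sets in~\eqref{eq:remez} have measure less than $|\sB_v|/2$ each. Part (2) follows from Lagrange interpolation and~\eqref{eq:lambda}. For (3), write $B=\prod_vB_v$; we may assume that no $f_v$ is zero. By~\eqref{eq:remez}, the mean of $(\|f_v\|_v/\sup_{B_v}\|f_v\|_v)^{-\alpha}$ on $B_v$ is $\ll1$. Multiply over $v$ and apply Markov's inequality.
\end{proof}

\subsection{Tame vectors}\label{sec:tame}
Let $\Omega$ be either the piece of orbit $\la_k(\sB_U)g$ or the single point $g$, and fix $Q\geq\cf(g)$. Below, $\sup_h$ denotes the supremum over $h\in\Omega$. For quantities indexed by the places, write
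\[
b_v\preceq b'_v\quad\text{if}\quad b_v\leq C_vb'_v\ \text{ for all $v$, where $C_v\geq1$ and $\textstyle\prod_vC_v\ll Q^\star$.}
\]
When the two sides depend on a vector $z$, the factors $C_v$ must not depend on $z$. If $\Sigma=\{\infty\}$, the relation just says that $b\ll Q^\star b'$.

An integral vector $y$ is called \emph{tame} if $\sup_h\|hy\|_v\preceq1$. For example, $\bv_\fg$ is tame, and so is a direct sum of two tame vectors. By~\eqref{eq:distortion}, a tame vector has $\|y\|_\infty\ll Q^\star$.

\begin{lemma}\label{lem:tame}
Let $y$ be a nonzero integral vector.
\begin{enumerate}
\item If $\|y\|_\infty\ll Q^\star$, then $1\preceq\sup_h\|hy\|_v$.
\item If $y$ is primitive, then $y$ is tame if and only if $\sup_h\cf(hy)\ll Q^\star$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\|y\|_\infty\geq1$, $\|y\|_p\leq1$, and $\prod_p\|y\|_p^{-1}\leq\|y\|_\infty$. Under the hypothesis of (1), these bounds and~\eqref{eq:distortion} give $1\preceq\|y\|_v\preceq\|gy\|_v$, and $g\in\Omega$.

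Since $\Omega$ is a product over the places, $\sup_h\cf(hy)=\prod_v\sup_h\|hy\|_v$. This gives one direction of (2). Conversely, suppose that this product is $\ll Q^\star$. Then $\|y\|_\infty=\cf(y)\ll Q^\star$ by~\eqref{eq:distortion}, so (1) applies. If $C_v$ are the factors it provides, the numbers $C_v\sup_h\|hy\|_v$ are at least $1$ and have product $\ll Q^\star$. Hence $y$ is tame.
\end{proof}

All of our subgroups will come from the next lemma, which is Cramer's rule applied along $\Omega$.

\begin{lemma}\label{lem:kernel}
Let $\Phi:\fsl_N\times V\to V'$ be an $\SL_N$-equivariant bilinear map with integer coefficients bounded in terms of $N$. Let $y\in V(\Z)$ be tame, and put $\fk=\{x\in\fsl_N:\Phi(x,y)=0\}$. Then $\bv_\fk$ is tame, and
\[
\sup_h\|z\wedge h\bv_\fk\|_v\preceq\sup_h\|\Phi(z,hy)\|_v\qquad\text{for }z\in\fsl_N(\Q_v).
\]
\end{lemma}

\begin{proof}
Put $T_h=\Phi(\cdot,hy)=hT_1h^{-1}$, and let $n$ be the rank of $T_1$. If $n=0$, then $\fk=\fsl_N$ and the claims are clear. Otherwise, extend a basis of $\fk\cap\fsl_N(\Z)$ to a basis of $\fsl_N(\Z)$ by vectors $x_1,\dots,x_n$. Then $q=\pm T_1x_1\wedge\dots\wedge T_1x_n$ is a nonzero integral vector. Identify the top exterior power of $\fsl_N$ with the scalars. For a suitable choice of the sign,
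\[
(\wedge^nT_h)\,\omega=(\omega\wedge h\bv_\fk)\,hq\qquad\text{for all }\omega\in\wedge^n\fsl_N.
\]
This is checked on the chosen basis for $h=1$, and follows for all $h$ by equivariance. First let $\omega$ run through the standard basis. Then take $\omega=\omega'\wedge z$, where $\omega'$ runs through the standard basis of $\wedge^{n-1}\fsl_N$. We get
\begin{align*}
\|h\bv_\fk\|_v\,\|hq\|_v&\ll\|hy\|_v^n,\\
\|z\wedge h\bv_\fk\|_v\,\|hq\|_v&\ll\|hy\|_v^{n-1}\,\|\Phi(z,hy)\|_v.
\end{align*}
The first line with $h=1$ gives $\|q\|_\infty\ll Q^\star$, so $1\preceq\sup_h\|hq\|_v$ by Lemma~\ref{lem:tame}(1). To finish, evaluate each line at a point of $\Omega$ where both factors on its left side are comparable to their suprema. Such a point exists by Lemma~\ref{lem:poly}(1).
\end{proof}

Recall that a rational subalgebra of $\fg$ whose radical consists of nilpotent matrices is the Lie algebra of a member of $\cH$. Indeed, its radical and its Levi factors are algebraic, hence so is their sum, see~\cite[\S7]{Borel}.

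\begin{propos}\label{prop:invariant}
Let $1\leq r<\dim\bG$, and let $W\subset V_r$ be a nonzero $\bG$-invariant rational subspace. There is a proper normal subgroup $\bH\in\cH$, possibly trivial, with $\height(\bH)\ll\height(W)^\star$ and
\[
\|z\wedge\bv_H\|_v\ll\height(W)^\star\,\bigl\|(z\wedge\cdot)|_{W(\Q_v)}\bigr\|_{\rm op}\qquad\text{for }z\in\fg(\Q_v).
\]
\end{propos}

\begin{proof}
Put $\fh=\{x\in\fg:x\wedge W=0\}$. This is an ideal of $\fg$. It is proper, since a nonzero element of $V_r$ is annihilated by wedging with at most $r$ independent vectors. Its radical lies in the radical of $\fg$, so $\fh=\Lie(\bH)$ for a normal subgroup $\bH\in\cH$. By~\eqref{eq:plucker}, $\fh$ is the kernel of
\[
x\mapsto(x\wedge\bv_\fg,\ \iota_{x\wedge\cdot}\,\bv_W).
\]
Apply Lemma~\ref{lem:kernel} with $\Omega=\{1\}$, $Q=\height(W)$, and $y=(\bv_\fg,\bv_W)$, and use~\eqref{eq:plucker} once more.
\end{proof}

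The stabilizer of a subspace which is not invariant need not belong to $\cH$. The next lemma removes the torus from its radical by linear equations, and shows that nearby nilpotent elements almost satisfy these equations.

\begin{lemma}\label{lem:trace}
Let $\fl$ be the Lie algebra of a $\Q$-subgroup of $\bG$, and let $\fr$ be its radical.
\begin{enumerate}
\item $\fr=\{x\in\fl:\tr(x[\fl,\fl])=0\}$.
\item $\fm=\{x\in\fl:\tr(x\fr)=0\}$ is the Lie algebra of a group $\bM\in\cH$.
\item If $h\in G$, and $z\in\fsl_N(\Q_v)$ is nilpotent with $\|z\|_v\leq1$, then
\[
\|\iota_{\tr(z\,\cdot)}\,h\bv_\fr\|_v^N\;\|h\bv_\fl\|_v\ll\|z\wedge h\bv_\fl\|_v\;\|h\bv_\fr\|_v^N.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Any $x\in\fl$ spans a solvable algebra together with $\fr$. By Lie's theorem this algebra is triangular in some basis over an algebraic closure. Hence for $y\in\fr$ the element $[y,x]\in\fr$ is nilpotent, and
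\begin{equation}\label{eq:lie}
\tr(xy)=\textstyle\sum_i\mu_i(x)\mu_i(y)
\end{equation}
for a suitable ordering of the eigenvalues $\mu_i$ of $x$ and of $y$.

(1) For $y\in\fr$ and $x,x'\in\fl$ we get $\tr(y[x,x'])=\tr([y,x]x')=0$. Conversely, the right side of (1) is an ideal, and it is solvable by Cartan's criterion.

(2) Write $\fl=\fs\oplus\fr$ and $\fr=\ft\oplus\fn$. Here $\fs$ is semisimple, $\ft$ is the Lie algebra of a torus, and $\fn$ is that of the unipotent radical. By (1) and~\eqref{eq:lie}, $\fs\oplus\fn\subset\fm$. The trace form is nondegenerate on $\ft$, because after diagonalization $\ft$ is spanned by integer matrices. So $\fm=\fs\oplus\fn$, and the radical of this algebra is $\fn$.

(3) Put $\delta=\dist(z,h\fl(\Q_v))\leq1$, and choose $x\in h\fl(\Q_v)$ with $\|x-z\|_v=\delta$. Since $z$ is nilpotent, the non-leading coefficients of the characteristic polynomial of $x$ are $\ll\delta$. So the eigenvalues of $x$ are $\ll\delta^{1/N}$. For $y\in h\fr(\Q_v)$, equation~\eqref{eq:lie} applied in $h\fl(\Q_v)$ gives
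\[
|\tr(zy)|_v\leq|\tr((z-x)y)|_v+|\tr(xy)|_v\ll\delta^{1/N}\|y\|_v.
\]
By~\eqref{eq:plucker}, this is the claim.
\end{proof}

\begin{propos}\label{prop:noninvariant}
Let $\Omega=\la_k(\sB_U)g$. Let $W\subset V_r$ be a rational subspace which is not $\bG$-invariant, and suppose that $\bv_W$ is tame. There is a proper subgroup $\bM\in\cH$, possibly trivial, such that $\bv_M$ is tame and
\begin{equation}\label{eq:almost}
\sup_h\|z\wedge h\bv_M\|_v\preceq\|\la^{-k}z\|_v^{1/N}\qquad\text{for $z\in\fu_v$ with $\|z\|_v\leq1$.}
\end{equation}
\end{propos}

\begin{proof}
Put $w=\bv_W$. We first show that
\begin{equation}\label{eq:speed}
\sup_h\|z.hw\|_v\preceq\|\la^{-k}z\|_v\qquad\text{for }z\in\fu_v.
\end{equation}
Let $x\in\la^{k-\kappa}\sB_v$ and $h\in\la_{k-1}(\sB_U)g$. By~\eqref{eq:product}, $\exp(\xi x)h\in\Omega$ for $|\xi|_v\leq1$, so the polynomial $\xi\mapsto\exp(\xi x)hw$ has norm $\preceq1$ for these $\xi$. By interpolation, its linear coefficient $x.hw$ has norm $\preceq1$. Lemma~\ref{lem:poly}(2) extends this bound to all $h\in\Omega$. Any $z\in\fu_v$ is a multiple of such an $x$ by a scalar of size $\ll\|\la^{\kappa-k}z\|_v\ll\|\la^{-k}z\|_v$. This proves~\eqref{eq:speed}.

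Let $\fl$ be the Lie algebra of the stabilizer of $w$ in $\bG$. Then $\fl\neq\fg$, since $\bG$ is connected and does not fix $w$. Let $\fr$, $\fm$, and $\bM$ be as in Lemma~\ref{lem:trace}. As subspaces of $\fsl_N$,
\begin{align*}
\fl&=\ker\bigl(x\mapsto(x\wedge\bv_\fg,\ x.w)\bigr),\\
\fr&=\ker\bigl(x\mapsto(x\wedge\bv_\fl,\ \iota_{\tr(x[\cdot,\cdot])}\,\bv_\fl)\bigr),\\
\fm&=\ker\bigl(x\mapsto(x\wedge\bv_\fl,\ \iota_{\tr(x\,\cdot)}\,\bv_\fr)\bigr).
\end{align*}
Three applications of Lemma~\ref{lem:kernel} show in turn that $\bv_\fl$, $\bv_\fr$, and $\bv_\fm=\bv_M$ are tame.

Now let $z\in\fu_v$ with $\|z\|_v\leq1$. Since $z\wedge\bv_\fg=0$, the first application and~\eqref{eq:speed} give
\[
\sup_h\|z\wedge h\bv_\fl\|_v\preceq\|\la^{-k}z\|_v.
\]
Evaluate Lemma~\ref{lem:trace}(3) at a point of $\Omega$ where both factors on its left side are comparable to their suprema. Since $\bv_\fr$ is tame and $1\preceq\sup_h\|h\bv_\fl\|_v$, we obtain
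\[
\sup_h\|\iota_{\tr(z\,\cdot)}\,h\bv_\fr\|_v\preceq\|\la^{-k}z\|_v^{1/N}.
\]
As $\|\la^{-k}z\|_v\ll1$, the last two estimates and the third application of Lemma~\ref{lem:kernel} give~\eqref{eq:almost}.
\end{proof}

\section{Non-divergence in exterior powers with an application to the Diophantine condition}\label{sec:nondiv}

From now on $\Omega=\la_k(\sB_U)g$. We state the theorem of Kleinbock and Tomanov for the Haar measure on $\fu$. In this statement only, $\cf$ is formed with the Euclidean norm at $\infty$. This makes $\cf$ larger, by at most a bounded factor.

\begin{thm}[{\cite[Thm.~9.3]{KT}}]\label{thm:KT}
Let $\varphi:\fu\to\GL_m(\Q_\Sigma)$ be continuous, let $B\subset\fu$ be an open ball, and let $C,\alpha>0$ and $0<\rho<1$. Suppose that for every nonzero rational subspace $W\subset\Q^m$, the function $\psi(x)=\cf(\varphi(x)\bv_W)$ satisfies
\begin{enumerate}
\item[(a)] $|\{x\in B':\psi(x)<\beta\sup_{B'}\psi\}|\leq C\beta^\alpha|B'|$ for all balls $B'$ and all $\beta>0$;
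\item[(b)] $\sup_B\psi\geq\rho$.
\end{enumerate}
Then for $0<\beta\leq\rho$, the set of $x\in B$ for which $\varphi(x)\Z_\Sigma^m$ contains a nonzero $y$ with $\cf(y)<\beta$ has measure at most
\[
mC(N_\fu D_\fu^2)^m(\beta/\rho)^\alpha|B|.
\]
\end{thm}

Here $N_\fu$ and $D_\fu$ are the Besicovitch and Federer constants of $\fu$. Both are $\ll1$ by~\cite[\S2]{KT}. Note that $\varphi$ is not required to preserve volume, and that $W=\Q^m$ is allowed.

\begin{coro}\label{cor:KT}
For every $b\in\GL(V_r(\Q_\Sigma))$ one of the following holds.
\begin{enumerate}
\item For all $\beta>0$, the set of $u\in\sB_U$ for which $\la_k(u)gV_r(\Z_\Sigma)$ contains a nonzero $y$ with $\cf(by)\leq\beta$ has measure $\ll\beta^\alpha$.
\item Some nonzero rational subspace $W\subset V_r$ has $\cf(bh\bv_W)<1$ for all $h\in\Omega$.
\end{enumerate}
\end{coro}

\begin{proof}
Let $\varphi(x)=b\exp(\la^kx)g$, acting on $V_r$, and let $\rho=1/2$. Let $B$ be the open ball of radius $2$ about $0$, so that $\sB\subset B$ and $|B|\ll1$. By Lemma~\ref{lem:poly}(3), condition (a) holds with $C\ll1$, whatever $b$, $k$, and $g$ are. If (b) fails for some $W$, we get (2). Otherwise the theorem gives (1) for small $\beta$, and (1) is trivial for $\beta\gg1$.
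\end{proof}

For $\delta,s>0$, let $\Exc(r,\delta,s)$ be the set of $u\in\sB_U$ for which $\la_k(u)gV_r(\Z_\Sigma)$ contains a nonzero $y$ with
\begin{equation}\label{eq:exc}
\cf(y)\leq s\qquad\text{and}\qquad\|z\wedge y\|_v\leq\delta\|y\|_v\quad\text{for all $v$ and all $z\in\cB_v$.}
\end{equation}
The following proposition is the main step of the proof.

\begin{propos}\label{prop:main}
Let $1\leq r<\dim\bG$, let $\delta,s>0$, and let $R\geq1$. One of the following holds.
\begin{enumerate}
\item[(i)] $|\Exc(r,\delta,s)|\ll(s/R)^\alpha$.
\item[(ii)] Some rational subspace $W\subset V_r$ which is not $\bG$-invariant satisfies $\cf(h\bv_W)\ll R^\star$ for all $h\in\Omega$.
\item[(iii)] Some proper normal subgroup $\bH\in\cH$, possibly trivial, satisfies
\[
\height(\bH)\ll R^\star\qquad\text{and}\qquad\max_{z\in\cB_U}\|z\wedge\bv_H\|\ll R^\star\delta.
\]
\end{enumerate}
\end{propos}

\begin{proof}
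There is an $a=(a_v)\in\GL(V_r(\Q_\Sigma))$ such that
\begin{equation}\label{eq:stretch}
\|a_vy\|_v\asymp\max\bigl(\{\|y\|_v\}\cup\{\delta^{-1}\|z\wedge y\|_v:z\in\cB_v\}\bigr).
\end{equation}
Indeed, at $\infty$ the right side is comparable to a Euclidean norm, obtained by replacing the maximum with a sum of squares. At a prime $p$ its unit ball is a $\Z_p$-lattice, and we let $a_p$ map this lattice onto $V_r(\Z_p)$.

Let $W'\subset V_r(\Q_v)$ be a nonzero subspace, represented by $w'$. The ratio $\|a_vw'\|_v/\|w'\|_v$ is comparable to the product of the singular values of $a_v|_{W'}$; at a prime these are the absolute values of the elementary divisors. By~\eqref{eq:stretch} all of them are $\gg1$. Keeping only the largest, we get
\begin{equation}\label{eq:singular}
\|a_vw'\|_v\gg\|a_v|_{W'}\|_{\rm op}\,\|w'\|_v\gg\|w'\|_v.
\end{equation}

Let $b$ be obtained from $a$ by dividing $a_\infty$ by $R$. A vector as in~\eqref{eq:exc} has $\cf(by)\ll s/R$. So Corollary~\ref{cor:KT} gives either (i), or a nonzero rational subspace $W\subset V_r$ with
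\[
\cf(ah\bv_W)<R^{\dim W}\qquad\text{for all }h\in\Omega.
\]
If $W$ is not $\bG$-invariant, then~\eqref{eq:singular} gives (ii). If it is invariant, then $h\bv_W=\bv_W$, and~\eqref{eq:singular} gives
\[
\height(W)\prod_v\|a_v|_{W(\Q_v)}\|_{\rm op}\ll R^\star.
\]
Each factor on the left is $\gg1$, so each is $\ll R^\star$. By~\eqref{eq:stretch}, it follows that $\|z\wedge y\|_v\ll R^\star\delta\|y\|_v$ for $z\in\cB_v$ and $y\in W(\Q_v)$. Proposition~\ref{prop:invariant} now gives~(iii).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We use the notation of~\S\ref{sec:tame} with $\Omega=\la_k(\sB_U)g$ and
\[
Q=\cf(g)\,e^t/\eta.
\]
The implicit constants and exponents below do not depend on $A$, $D$, $E$, and $E_1$, which we take large in terms of them. Assume that (1) and (3) fail. We will prove (2).

\begin{lemma}\label{lem:W}
For some $r$, there is a rational subspace $W\subset V_r$ which is not $\bG$-invariant and for which $\bv_W$ is tame.
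\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{lem:tame}(2), there is then no non-invariant $W$ with $\sup_h\cf(h\bv_W)\ll Q^\star$. We will show that $|\Bad|\ll\eta^{\alpha/2}$. For $D\geq2/\alpha$ and large $E_1$, this contradicts the failure of (1).

Let $\Bad_0$ be the set of $u\in\sB_U$ for which one of the modules $\la_k(u)gV_r(\Z_\Sigma)$, $1\leq r\leq\dim\bG$, contains a nonzero $y$ with $\cf(y)\leq\eta^{1/2}$. A subspace with $\cf(g\bv_W)<1$ is not invariant, because $\cf(\bv_W)\geq1$. So Corollary~\ref{cor:KT} with $b=1$ gives $|\Bad_0|\ll\eta^{\alpha/2}$.

Let $u\in\Bad\setminus\Bad_0$. Then $\la_k(u)g\Gamma$ lies in $X_\eta$ and is not Diophantine. So~\eqref{eq:dioph} fails for a vector $y=\eta_H(h)\in\la_k(u)gV_r(\Z_\Sigma)$, where $1\leq r<\dim\bG$ and $\eta^{1/2}<\cf(y)<e^t$. There is a $K\ll(E_\bG/\eta)^\star$, independent of $u$, such that
\begin{equation}\label{eq:K}
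\|y\|_v\geq1/K\qquad\text{for all }v.
\end{equation}
If $\Sigma=\{\infty\}$, this holds because $\|y\|=\cf(y)>\eta^{1/2}$. Otherwise it follows from~\eqref{eq:reduced} and~\eqref{eq:distortion}. Put $s_j=2^j\eta^{1/2}$, and choose $j\geq0$ with $s_j\leq\cf(y)<2s_j$. As $\vare$ is decreasing, $\|z\wedge y\|_v\leq K\vare(s_j)\|y\|_v$ for $z\in\cB_v$. We have shown that
\begin{equation}\label{eq:cover}
\Bad\setminus\Bad_0\subset\bigcup_{1\leq r<\dim\bG}\ \bigcup_{j\geq0,\ s_j<e^t}\Exc\bigl(r,K\vare(s_j),2s_j\bigr).
\end{equation}
Apply Proposition~\ref{prop:main} to each of these sets, with
\[
R=R_j=(s_j/\eta)^2=4^j/\eta.
\]
Since $R_j\leq Q^2$, our assumption excludes (ii).

Suppose that (iii) holds. Since $1/\eta\leq R_j$, there are $A_0=A_0(N)\geq1$ and $1\leq C\ll E_\bG^\star$ with
\[
\height(\bH)\leq CR_j^{A_0},\qquad\max_{z\in\cB_U}\|z\wedge\bv_H\|\leq CR_j^{A_0}\vare(s_j).
\]
Take $A\geq4A_0$ and $E_1\geq C^2$. Then
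\[
\height(\bH)\leq E_1(s_j/\eta)^A\leq E_1(e^t/\eta)^A,
\]
and in particular $\height(\bH)^{1/A}\eta/E_1\leq s_j$. Condition~\eqref{eq:eps} says that $\vare(s_j)\leq R_j^{-A/2}/E_1$, so $CR_j^{A_0}\leq\vare(s_j)^{-1/2}$. Therefore
\[
\max_{z\in\cB_U}\|z\wedge\bv_H\|\leq\vare(s_j)^{1/2}\leq\vare\bigl(\height(\bH)^{1/A}\eta/E_1\bigr)^{1/A}.
\]
The middle term is at most $E_1^{-1/2}$, whereas the left side is $\gg1$ if $\bH$ is trivial. So $\bH$ is nontrivial for large $E_1$. Thus (3) holds, contrary to our assumption.

Hence (i) holds for every set in~\eqref{eq:cover}. Since $s_j/R_j\leq2^{-j}\eta$, we conclude that
\[
|\Bad|\ll\eta^{\alpha/2}+\sum_{j\geq0}(2^{-j}\eta)^\alpha\ll\eta^{\alpha/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to find a nontrivial proper $\bH\in\cH$ such that
\begin{equation}\label{eq:goal}
\text{$\bv_H$ is tame}\qquad\text{and}\qquad\sup_h\max_{z\in\cB_U}\|z\wedge h\bv_H\|\ll Q^\star e^{-k/\star}.
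\end{equation}
Indeed, tameness gives $\height(\bH)\ll Q^\star$ and $\sup_h\cf(\eta_H(h))\ll Q^\star$. Moreover, $Q^n\leq(\cf(g)^{2n}+e^{2nt})\eta^{-n}$ for all $n>0$. So~\eqref{eq:goal} implies (2) once $A$, $D$, $E$, and $E_1$ are large.

Apply Proposition~\ref{prop:noninvariant} to the subspace from Lemma~\ref{lem:W}. If the resulting group $\bM$ is nontrivial, then $\bH=\bM$ satisfies~\eqref{eq:goal}, by~\eqref{eq:almost} and~\eqref{eq:lambda}.

Suppose that $\bM$ is trivial. We show that the piece of orbit is then short. Since $\bv_M=1$, estimate~\eqref{eq:almost} says that $1\preceq\|\la^{-k}z\|_v$ for unit vectors $z\in\fu_v$. In other words, $\|\la^k|_{\fu_v}\|_{\rm op}\preceq1$. Together with~\eqref{eq:lambda} this gives
\[
\sup_h|h|_v\preceq1\qquad\text{and}\qquad e^k\ll Q^\star.
\]
By~\eqref{eq:distortion}, condition~\eqref{eq:goal} therefore holds for \emph{any} $\bH$ such that $\cf(\eta_H(h_0))\leq e^t$ for some $h_0\in\Omega$. It remains to find one such group in $\cH$ which is nontrivial and proper.

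Since (1) fails, $\Bad$ is not empty and $\eta\leq\eta^{1/D}\leq|\sB_U|/E_1$. Let $h_0=\la_k(u)g$ with $u\in\Bad$. If $h_0\Gamma\in X_\eta$, then some representative $h_0\gamma$ violates Definition~\ref{def:dioph} for a group $\bH'$, and we take $\bH=\gamma\bH'\gamma^{-1}$.

Otherwise there is a primitive $x\in\fg\cap\fsl_N(\Z)$ with $\cf(h_0x)<\eta$. The coefficient $\sigma_i(x)$ of $T^{N-i}$ in $\det(T-x)$ is an integer. As a function of $x$, it is homogeneous of degree $i$ and invariant under conjugation. Hence
\[
\prod_v|\sigma_i(x)|_v\ll\cf(h_0x)^i<\eta\qquad\text{for }1\leq i\leq N.
\]
For large $E_1$ the left side is less than $1$, which forces $\sigma_i(x)=0$. So $x$ is nilpotent, and spans the Lie algebra of a group $\bH\in\cH$ with $\bv_H=\pm x$. This group is proper, because $\bG$ fixes $\bv_\fg$ while $\cf(h_0x)<1\leq\cf(x)$. This completes the proof.
\end{proof}

\subsection*{Remark}
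The choice of representatives in~\eqref{eq:reduced} was used only to obtain~\eqref{eq:K}. One could instead make Definition~\ref{def:dioph} independent of the representative by first multiplying $y=\eta_H(h)$ by a unit of $\Z_\Sigma$, so that $\|y\|_v\asymp\cf(y)^{1/\#\Sigma}$ for all $v$. Then~\eqref{eq:K} holds with $K\ll\eta^{-1/2}$, and the same proof gives Theorem~\ref{thm:main} for that definition, with no dependence on $E_\bG$.

\end{document}
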